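\documentclass[a4paper,10pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pl}{\partial}
\newcommand{\To}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bou}{\pmb u}
\newcommand{\bov}{\pmb v}
\newcommand{\bow}{\pmb w}

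\title[Hochschild cohomology of hypersurfaces via Koszul complexes]{Hochschild cohomology of projective hypersurfaces via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Lowen on the Hochschild cohomology of an arbitrary hypersurface of degree $d$ in $\PP^n$. By Euler's formula, each Hodge component is computed by a subcomplex of the Koszul complex of the partial derivatives on $\PP^n$, in which only one term has higher cohomology. The proof shows that the original statement needs a correction when $d\geq 2n+2$, in the two cohomological degrees $2n-1$ and $2n$. We determine this correction explicitly, and recover the original formulas in all other cases.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomology of a quasi-projective scheme $X$ is $HH^\bullet(X)=\Ext^\bullet_{X\times X}(\Delta_*\mc O_X,\Delta_*\mc O_X)$. For smooth $X$ in characteristic zero, the HKR decomposition expresses it through polyvector fields \cite{GS}, \cite{Swan}. For singular $X$ there is a similar decomposition in terms of the cotangent complex, due to Quillen \cite{Quillen} in the affine case and to Buchweitz and Flenner \cite{BF} and Schuhmacher \cite{Schuhmacher} in general, but its summands remain to be computed. Liu and Lowen \cite{LL} undertake this for projective hypersurfaces. They introduce a complex $\mc H^\bullet$ with cohomology $HH^\bullet(X)$, and their main theorem describes $H^i(\mc H^\bullet)$ by means of graded modules. The purpose of this paper is to give a simpler proof of that theorem, and to correct it in two degrees.

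We work over a field $k$ of characteristic zero. Let $R=k[x_0,\ldots,x_n]$ with $n\geq1$, let $F\in R$ be a nonzero form of degree $d\geq 2$, and put $S=R/(F)$ and $X=\Proj S$. Write $u_a=\pl F/\pl x_a$, $\bou=(u_0,\ldots,u_n)$ and $\bov=(x_0,\ldots,x_n)$. Consider the exterior algebra $K$ with components $K^{-p}=\wedge^p(Re_0\oplus\cdots\oplus Re_n)$. A subscript on $K$, or on a subquotient of $K$, refers to the degree of the polynomial coefficients. Let $\pl$ be the $R$-linear odd derivation of $K$ with $\pl e_a=u_a$, and let $\theta$ be left multiplication by $\sum_a x_ae_a$. Then $\pl^2=\theta^2=0$, and Euler's formula reads
\begin{equation}\label{eq:euler}
\pl\theta+\theta\pl=d\cdot F.
\end{equation}
Hence $\pl$ induces a differential on the modules
\[
C^{-p}=K^{-p}/(FK^{-p}+\theta K^{-p+1}).
\]
This is the complex $\mc C^\bullet(\bou;S)$ of \cite{LL}. We write $P^j$ for its cohomology and $Q^j$ for its cocycles in degree $j$. In particular $P^0=R/(\bou)$ is the Jacobian ring. We write $Z^j\subseteq K^j$ for the cocycles of the Koszul differential $e_a\mapsto x_a$ of $\bov$. All these modules are zero for $j>0$.

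On $\PP^n$, put $\mc K^{-p}=\wedge^p(\mc O(1)^{n+1})$. We have maps $\theta\colon\mc K^{-p}\to\mc K^{-p-1}$ and $\pl\colon\mc K^{-p}\to\mc K^{-p+1}(d)$, which anticommute on $X$. For $r\geq0$, let $\mc F_r^\bullet$ be the total complex of the double complex with entries
\begin{equation}\label{eq:double}
\mc K^{p-q}(pd)|_X,\qquad 0\leq p\leq q\leq r,
\end{equation}
horizontal differential $\pl$ and vertical differential $\theta$. The complex of Liu and Lowen is $\mc H^\bullet=\bigoplus_{r\geq0}\mc H_r^\bullet$, where $\mc H_r^\bullet$ is the total \v{C}ech complex of $\mc F_r^\bullet$ for a finite affine covering of $X$. Whichever covering is used, $H^i(\mc H_r^\bullet)$ is the hypercohomology $\mathbb H^i(X,\mc F_r^\bullet)$.

The correction involves one more object. In a second set of variables $y_0,\ldots,y_n$, write
\[
u_a(y)-u_a(x)=\sum_{b=0}^n u_{ab}(x,y)(y_b-x_b)
\]
with forms $u_{ab}$ of degree $d-2$. The \emph{Bezoutian} $B=\det(u_{ab})$ has degree $nd+(d-2n-2)$. Its component of degree $nd$ in $x$ and $d-2n-2$ in $y$ defines a linear map
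\begin{equation}\label{eq:beta}
\beta\colon (R_{d-2n-2})^*\To P^0_{nd},\qquad \lambda\longmapsto\lambda(B),
\end{equation}
where $(-)^*$ is the $k$-dual and $\lambda$ acts on the variables $y$.

\begin{theorem}\label{thm:main}
For $i\geq0$ put
\[
N^i=\bigoplus_{r<i}P^{i-2r}_{r+(i-r)(d-1)}\oplus Q^{-i}_i.
\]
\begin{enumerate}
\item If $d>n+1$, then
\[
H^i(\mc H^\bullet)\cong N^i\oplus(Z^{-i+n-1}_{d-i-2})^*,
\]
with the following modification when $d\geq 2n+2$. For $i=2n-1$ the summand $(Z^{-n}_{d-2n-1})^*\cong(R_{d-2n-2})^*$ is replaced by $\ker\beta$, and for $i=2n$ the summand $P^0_{nd}$ is replaced by $\coker\beta$.
\item If $d=n+1$, then
\[
H^i(\mc H^\bullet)\cong
\begin{cases}
N^i, & i\neq n-1,n,\\
N^i\oplus k^n, & i=n-1,\\
\bigoplus_{r\leq i}P^{i-2r}_{r+n(i-r)}, & i=n.
\end{cases}
\]
\item If $d<n+1$, then $H^i(\mc H^\bullet)\cong N^i$.
\end{enumerate}
\end{theorem}

Apart from the modification in (1), this is \cite[Thm.\ 1.1]{LL}. (There the last summand in (1) is written $\mathscr S(Z^{-i+n-1}_{d-i-2})$ for an injective linear map $\mathscr S$, which gives an isomorphic vector space.) The modification cannot be omitted: \emph{as stated in \cite{LL}, the formula is false in degrees $2n-1$ and $2n$ for every smooth hypersurface of degree $d\geq 2n+2$}. For instance, it gives $HH^4\neq0$ for a smooth plane sextic (Example \ref{ex:smooth}). For $n\geq2$ the correction does not affect $HH^2(X)$, the group with which the applications in \cite{LL} are concerned.

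The proof in \cite[\S4.3]{LL} takes place on $X$. It uses the Koszul cohomology of $\bov$ over $S$ and two successive spectral sequences, whose differentials are examined separately according to $d$ and $r$. For $d=n+1$ some of these differentials are nonzero, and they are found by an explicit $n$-step computation with \v{C}ech cochains. We move to $\PP^n$ before taking cohomology. A short argument with \eqref{eq:euler}, given in \S\ref{sec:koszul}, allows us in \S\ref{subsec:reduction} to replace $\mc F_r^\bullet$ by a subcomplex of the Koszul complex of $\bou$ on $\PP^n$. One spectral sequence is left. In \S\ref{subsec:proof} the inclusion into the Koszul complex shows, for all $d$ and $r$ at once, that it has at most one nonzero higher differential. No cochain is computed, and the only inputs are the exactness of the Koszul complex of $\bov$, the cohomology of line bundles on $\PP^n$, and Serre duality on $\PP^n$. The remaining differential occurs only for $d\geq 2n+2$, and we identify it with $\beta$ in \S\ref{subsec:bezout}.

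For completeness, \S\ref{subsec:hochschild} contains a short proof that $H^i(\mc H^\bullet)\cong HH^i(X)$. It is not needed for Theorem \ref{thm:main}. Unlike \cite[\S4.1]{LL}, it does not produce Gerstenhaber-Schack cocycles.

Several ingredients have precedents. Liu and Lowen note in \cite[\S4.6]{LL}, for one homogeneous strand in the case of quartic surfaces, that Euler's formula makes $K\to C$ a quasi-isomorphism. Lemma \ref{lem:key} is a general and truncated form of this observation. The first map in Proposition \ref{prop:reduction} appears in dual form in \cite[\S4.2]{LL}. Lemma \ref{lem:bott} is a case of Bott's formula \cite{Bott}. The study of hypersurfaces through the Jacobian ring and the Koszul complex of $\bou$ is classical, see \cite{Griffiths}, \cite{DS}. The differential of \S\ref{subsec:bezout} is the transgression map of elimination theory, whose relation to Bezoutians is known from the work of Jouanolou, see \cite{Jouanolou} and \cite{Cox}.

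\section{Koszul complexes associated to a homogeneous polynomial}\label{sec:koszul}

In this section we prove the two lemmas on which the computation rests. For $r\geq0$, consider the subcomplex
\[
G_r\colon\quad \theta K^{-r}\xrightarrow{\ \pl\ }K^{-r}\xrightarrow{\ \pl\ }K^{-r+1}\xrightarrow{\ \pl\ }\cdots\xrightarrow{\ \pl\ }K^0
\]
of $(K,\pl)$, whose first term is the submodule $\theta K^{-r}$ of $K^{-r-1}$.

\begin{lemma}\label{lem:key}
The projection of $G_r$ onto the complex $C^{-r}\to\cdots\to C^0$ is a quasi-isomorphism. In particular, $P^j\cong H^j(K,\pl)$ as graded modules for all $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, the operator $\theta\pl$ acts on $\theta K$ as multiplication by $d\cdot F$, hence injectively. Therefore $\pl$ is injective on $\theta K$, and $\pl\theta K$ meets $\ker\theta\supseteq\theta K$ only in zero. Using \eqref{eq:euler} once more, we get
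\[
FK^{-p}+\theta K^{-p+1}=\pl\theta K^{-p}\oplus\theta K^{-p+1}.
\]
So the kernel of the projection is the direct sum, over $0\leq p\leq r$, of the acyclic complexes $\theta K^{-p}\xrightarrow{\ \cong\ }\pl\theta K^{-p}$. For the last assertion take $r=n+1$.
\end{proof}

Recall that the Koszul complex of $\bov$ has one-dimensional cohomology, spanned by $1\in K^0_0$. Its transpose is $(K,\theta)$, whose cohomology is spanned by $e_0\wedge\cdots\wedge e_n\in K^{-n-1}_0$. The complex of sheaves $(\mc K,\theta)$ is locally contractible: where $x_a\neq0$, contraction with $x_a^{-1}e_a^*$ is a contracting homotopy. Let $\mc T=\mc K^{-1}/\theta\mc K^0$ be the tangent bundle of $\PP^n$, and let $\Omega^p$ be the dual of $\wedge^p\mc T$. We obtain locally split exact sequences
\begin{equation}\label{eq:resolution}
0\To\mc K^0\xrightarrow{\ \theta\ }\cdots\xrightarrow{\ \theta\ }\mc K^{-p}\To\wedge^p\mc T\To0
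\end{equation}
and isomorphisms
\begin{equation}\label{eq:image}
\wedge^p\mc T\cong\theta\mc K^{-p}=\ker(\theta\colon\mc K^{-p-1}\to\mc K^{-p-2}).
\end{equation}
Recall also that $H^0(\PP^n,\mc O(m))=R_m$, that $H^n(\PP^n,\mc O(m))\cong(R_{-m-n-1})^*$, and that $\mc O(m)$ has no other cohomology \cite[III.5.1]{Hartshorne}.

\begin{lemma}\label{lem:bott}
For $r\geq0$ and $q\geq1$,
\[
H^q(\PP^n,\theta\mc K^{-r}(-d))\cong
\begin{cases}
(Z^{-r}_{d-n-1-r})^*, & d>n+1,\ q=n,\\
k, & d=n+1,\ q=n-r,\\
0, & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $l=d-n-1$. By \eqref{eq:image} and Serre duality, the group is dual to $H^{n-q}(\PP^n,\Omega^r(l))$. The dual of \eqref{eq:resolution}, twisted by $l$, is a right resolution of $\Omega^r(l)$ by sums of line bundles. These have no cohomology in degrees $1,\ldots,n-1$. So in degrees below $n$, the cohomology of $\Omega^r(l)$ is that of the complex of global sections
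\[
K^{-r}_{l-r}\To K^{-r+1}_{l-r+1}\To\cdots\To K^0_l,
\]
placed in degrees $0,\ldots,r$, with the Koszul differential of $\bov$. For $l>0$ its only cohomology is $Z^{-r}_{l-r}$ in degree $0$. For $l=0$ it consists of $k$ in degree $r$, and for $l<0$ it is zero.
\end{proof}

\section{Cohomology of projective hypersurfaces}

We now compute $H^i(\mc H_r^\bullet)$ for each $r$. Sheaves on $X$ are regarded as sheaves on $\PP^n$ when convenient.

\subsection{Reduction to projective space}\label{subsec:reduction}
Shift the two complexes of Lemma \ref{lem:key} so that they end in degree $2r$, and twist the terms of degree $i$ by $r+(i-r)(d-1)$. The differentials then preserve the grading. The associated complexes of sheaves are
\begin{align*}
\mc G_r^\bullet&\colon\quad\theta\mc K^{-r}(-d)\To\mc K^{-r}\To\mc K^{-r+1}(d)\To\cdots\To\mc K^0(rd),\\
\mc C_r^\bullet&\colon\quad\wedge^r\mc T|_X\To(\wedge^{r-1}\mc T)(d)|_X\To\cdots\To\mc O_X(rd).
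\end{align*}
They start in degrees $r-1$ and $r$ respectively, and their differentials are induced by $\pl$.

\begin{proposition}\label{prop:reduction}
There are quasi-isomorphisms $\mc F_r^\bullet\to\mc C_r^\bullet\leftarrow\mc G_r^\bullet$. Hence
\[
H^i(\mc H_r^\bullet)\cong\mathbb H^i(X,\mc C_r^\bullet)\cong\mathbb H^i(\PP^n,\mc G_r^\bullet).
\]
\end{proposition}

\begin{proof}
The sequences \eqref{eq:resolution} are locally split, so they remain exact on $X$. Thus the $p$-th column of \eqref{eq:double} has cohomology only in the top row $q=r$, where it is $(\wedge^{r-p}\mc T)(pd)|_X=\mc C_r^{r+p}$. Projecting to these cokernels gives the first quasi-isomorphism. The second is the sheafification of Lemma \ref{lem:key}.
\end{proof}

\subsection{The Hochschild complex of a hypersurface}\label{subsec:hochschild}
The next proposition is proved in \cite[\S\S4.1, 4.2]{LL}. The argument below is the usual proof of the decomposition theorem of \cite{Quillen}, \cite{BF}, \cite{Schuhmacher}, which is short here because a hypersurface has a global DG resolution. Write $\CC(A,M)$ for the Hochschild chain complex of $A$ with coefficients in $M$. We use two standard results.
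\begin{itemize}
\item For $X$ quasi-projective, $HH^i(X)\cong\Ext^i_{\mc O_X}(\CC_X,\mc O_X)$, where $\CC_X$ is the sheafification of $V\mapsto\CC(\mc O_X(V),\mc O_X(V))$ \cite{Swan}.
\item Let $D$ be a commutative DG algebra in degrees $\leq0$ which is free as a graded commutative algebra. Then $a_0\ot\cdots\ot a_q\mapsto\pm\frac1{q!}a_0\,\mathrm da_1\cdots\mathrm da_q$, with the Koszul signs, is a quasi-isomorphism $\CC(D,D)\to\Sym_D(\Omega_D[1])$ of DG $D$-modules \cite[\S5.4]{Loday}. This remains true after inverting an element of $D^0$, since the cohomology of both sides localizes.
\end{itemize}

\begin{proposition}\label{prop:hochschild}
For all $i$ we have $HH^i(X)\cong H^i(\mc H^\bullet)$.
\end{proposition}

\begin{proof}
Let $\mc I\cong\mc O(-d)$ be the ideal sheaf of $X$, and let $W$ be a principal open subset of a standard chart of $\PP^n$. The DG algebra $D=(\mc I(W)\to\mc O(W))$ resolves $A=\mc O_X(W\cap X)$, and it is an exterior algebra on one generator over a localized polynomial ring. Both $\CC(D,D)$ and $\Sym_D(\Omega_D[1])$ are bounded above and free as graded $D$-modules, so $A\ot_D-$ preserves the quasi-isomorphism between them. We get $A$-linear quasi-isomorphisms
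\[
\CC(A,A)\longleftarrow\CC(D,A)\To\Sym_A(A\ot_D\Omega_D[1]),
\]
the left one by the K\"unneth formula. They are natural in $W$. Sheafifying gives $\CC_X\cong\bigoplus_r\Sym^r(\mathbb L[1])$ in the derived category of $X$, where $\mathbb L=(\mc O_X(-d)\xrightarrow{\mathrm dF}\Omega^1|_X)$ sits in degrees $-1$ and $0$.

The term of $\Sym^r(\mathbb L[1])$ in degree $-r-j$ is the vector bundle $\Omega^{r-j}(-jd)|_X$, for $0\leq j\leq r$, and the differential on it is $j\,\mathrm dF\wedge-$. The transpose of $\mathrm dF\wedge-$ is $\pl$. After rescaling its terms by nonzero constants, the dual complex is therefore $\mc C_r^\bullet$. Hence $HH^i(X)\cong\prod_r\mathbb H^i(X,\mc C_r^\bullet)$. The factors with $r>i$ vanish, and Proposition \ref{prop:reduction} finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}
Fix $r\geq0$ and consider the spectral sequence
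\[
E_1^{p,q}=H^q(\PP^n,\mc G_r^p)\ \Longrightarrow\ H^{p+q}(\mc H_r^\bullet).
\]
For $p\geq r$ the sheaf $\mc G_r^p$ is a sum of line bundles of nonnegative degree, so it has no higher cohomology. Thus $E_1$ is concentrated in the row $q=0$ and the column $p=r-1$. The part of this column with $q\geq1$ is given by Lemma \ref{lem:bott}. From $E_2$ on, the only possible differentials are
\[
\delta_{r,q}\colon H^q(\PP^n,\theta\mc K^{-r}(-d))\To E_2^{r+q,0},\qquad q\geq1.
\]

\begin{lemma}\label{lem:degenerate}
We have $\delta_{r,q}=0$ unless $r=q=n$.
\end{lemma}

\begin{proof}
Enlarge $\mc G_r^\bullet$ by replacing its first term $\theta\mc K^{-r}(-d)$ with $\mc K^{-r-1}(-d)$. This does not change $E_2^{r+q,0}$ for $q\geq1$. By naturality, $\delta_{r,q}$ factors through $H^q(\PP^n,\mc K^{-r-1}(-d))$. This group is zero unless $q=n$ and $r\leq n$. On the other hand, the target of $\delta_{r,n}$ is zero unless $r+n\leq 2r$.
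\end{proof}

By \eqref{eq:image} we have $\theta\mc K^{-n}=\mc K^{-n-1}\cong\mc O(n+1)$. So $\mc G_n^\bullet$ is the whole Koszul complex of $\bou$ on $\PP^n$, twisted by $nd$ and shifted.

\begin{lemma}\label{lem:row}
The bottom row is
\[
E_2^{i,0}\cong
\begin{cases}
P^{i-2r}_{r+(i-r)(d-1)}, & i>r,\\
Q^{-r}_r, & i=r,\\
0, & i<r,
\end{cases}
\]
except that $E_2^{n,0}\cong P^{-n}_n$ when $r=n$ and $d=n+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:image}, the space of global sections of $\theta\mc K^{-r}(-d)$ is the kernel of $\theta$ on $K^{-r-1}_{r+1-d}$. Since $(K,\theta)$ is exact away from $K^{-n-1}_0$, this kernel is $(\theta K^{-r})_{r+1-d}$ if $(r,d)\neq(n,n+1)$. In that case $\Gamma(\PP^n,\mc G_r^\bullet)$ is a homogeneous strand of $G_r$. By Lemma \ref{lem:key} it is quasi-isomorphic to
\[
C^{-r}_r\To C^{-r+1}_{r+d-1}\To\cdots\To C^0_{rd},
\]
placed in degrees $r,\ldots,2r$, and the formula follows.

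If $(r,d)=(n,n+1)$, then $\Gamma(\PP^n,\mc G_n^\bullet)$ is a strand of $(K,\pl)$. So $E_2^{i,0}\cong P^{i-2n}_{n+(i-n)(d-1)}$ for all $i$, again by Lemma \ref{lem:key}. This vanishes for $i<n$, because $\bou\neq0$ and hence $\pl$ is injective on $K^{-n-1}$.
\end{proof}

Now sum over $r$. In total degree $i$ the bottom rows add up to $N^i$, except that $Q^{-n}_n$ is replaced by $P^{-n}_n$ when $d=n+1$ and $i=n$. It remains to add the terms with $q\geq1$ from Lemma \ref{lem:bott}, which lie in total degree $i=r-1+q$.

\subsubsection{Case 1: $d>n+1$}
The only such term has $q=n$. So $r=i-n+1$, and the term is $(Z^{-i+n-1}_{d-i-2})^*$. By Lemma \ref{lem:degenerate}, all terms survive except possibly the source and the target of
\begin{equation}\label{eq:delta}
\delta_{n,n}\colon H^n(\PP^n,\mc O(n+1-d))\cong(R_{d-2n-2})^*\To P^0_{nd}.
\end{equation}
These lie in total degrees $2n-1$ and $2n$, and they are replaced by the kernel and the cokernel. For $d<2n+2$ the source is zero, so nothing changes. For $d\geq2n+2$, Proposition \ref{prop:bezout} below shows that $\delta_{n,n}$ has the same kernel and cokernel as $\beta$. This gives (1).

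\subsubsection{Case 2: $d=n+1$}
Each $r$ with $0\leq r\leq n-1$ contributes one copy of $k$, with $q=n-r$ and hence in total degree $n-1$. The source of $\delta_{n,n}$ is zero, so all terms survive. This gives (2).

\subsubsection{Case 3: $d<n+1$}
There are no terms with $q\geq1$, which gives (3).\qed

\subsection{The exceptional differential}\label{subsec:bezout}
We now make the map \eqref{eq:delta} explicit, by comparing the Koszul complex of $\bou$ with that of the diagonal.

\begin{proposition}\label{prop:bezout}
We have $\delta_{n,n}=c\beta$ for some nonzero $c\in k$.
\end{proposition}

\begin{proof}
For a commutative $k$-algebra $A$, let $A[y]=A[y_0,\ldots,y_n]$ and $U_A=\Spec A[y]\setminus V(y_0,\ldots,y_n)$. The structure sheaf of $U_A$ has cohomology only in degrees $0$ and $n$. We have $H^0=A[y]$, and $H^n$ is the free $A$-module on the Laurent monomials all of whose exponents are negative. We identify $\lambda\in H^n$ with the form sending $g\in A[y]$ to the coefficient of $(y_0\cdots y_n)^{-1}$ in $g\lambda$. Then $H^n$ consists of the $A$-linear forms on $A[y]$ which vanish on a power of the ideal $(y_0,\ldots,y_n)$.

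For a sequence $\bow=(w_0,\ldots,w_n)$ in $A[y]$, the hypercohomology spectral sequence of its Koszul complex on $U_A$ has just one higher differential,
\[
\tau_{\bow}\colon\{\lambda\in H^n\mid w_a\lambda=0\text{ for all }a\}\To A[y]/(\bow).
\]
It is $A$-linear and natural. The \v{C}ech complexes of the sheaves $\mc O(m)$ on $\PP^n$ are the homogeneous components of the \v{C}ech complex of $\mc O_{U_k}$. Hence $\delta_{n,n}$ is a homogeneous component of $\tau_{\bou(y)}$, for $A=k$.

Now take $A=P^0/P^0_{>nd}$, in the variables $x$, and $w_a=y_a-x_a$. Then $A[y]/(\bow)=A$. Since the $x_a$ are nilpotent, the Koszul complex of $\bow$ is exact on $U_A$, and so $\tau_{\bow}$ is bijective. Its source is the free $A$-module generated by the form $\ev\colon g(y)\mapsto g(x)$. Give $x_a$, $y_a$ and the Koszul generators $e_a$ degree one. Then $\tau_{\bow}$ preserves degrees, and $\ev\cdot e_0\wedge\cdots\wedge e_n$ has degree zero. Hence $c=\tau_{\bow}(\ev)$ is a nonzero element of $A_0=k$, and
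\[
\tau_{\bow}(\mu)=\tau_{\bow}(\mu(1)\,\ev)=c\,\mu(1)
\]
for every $\mu$ in the source.

In $A[y]$ we have $u_a(y)=\sum_bu_{ab}w_b$. So $e_a\mapsto\sum_bu_{ab}e_b$ defines a morphism from the Koszul complex of $\bou(y)$ over $k[y]$ to that of $\bow$ over $A[y]$. On the top exterior power it is multiplication by $B$, and on zeroth cohomology it is the projection $P^0\to A$. By naturality, the image of $\delta_{n,n}(\lambda)$ in $A$ is
\[
\tau_{\bow}(B\lambda)=c\,(B\lambda)(1)=c\,\lambda(B).
\]
Since $A_{nd}=P^0_{nd}$, this is the assertion.
\end{proof}

\subsection{Examples}\label{subsec:examples}
Let $d\geq2n+2$. All spaces in Theorem \ref{thm:main} are finite dimensional, so in each of the degrees $2n-1$ and $2n$ the unmodified formula exceeds the true dimension by the rank of $\beta$. This rank depends on $F$, and both extremes occur.

\begin{example}\label{ex:smooth}
Let $X$ be smooth. Then the $u_a$ have no common zero on $\PP^n$, so $\mc G_n^\bullet$ is exact. Hence $\delta_{n,n}$ and $\beta$ are isomorphisms of nonzero spaces, and the unmodified formula fails in both degrees.

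The failure can also be seen independently of our proof. Take $n=2$ and $F=x_0^6+x_1^6+x_2^6$. Then $P^0=R/(x_0^5,x_1^5,x_2^5)$, and the summand of $N^4$ with $r=2$ is
\[
P^0_{12}=k\cdot x_0^4x_1^4x_2^4\neq0.
\]
But $X$ is a smooth curve, so $HH^4(X)\cong\bigoplus_{p+q=4}H^p(X,\wedge^q\mc T_X)=0$.
\end{example}

\begin{example}
Suppose that $F$ does not involve $x_n$, so that $X$ is a cone. We may take $u_{nb}=0$ for all $b$. Then $B=0$, and the unmodified formula holds in every degree.
\end{example}

\begin{remark}
The counterpart of $\delta_{n,n}$ in \cite[\S4.3, Case 1]{LL} is the differential ${}^{I\!I}E^{n,n-1}_{n,n}\to{}^{I\!I}E^{2n,0}_{n,n}$. It is claimed there to vanish because its values have the form $\pl(c^{0,2n-1})$. However, $c^{0,2n-1}$ is only a \v{C}ech $0$-cochain and need not be a global section. The argument shows that the values lie in the Jacobian ideal locally on $X$, which does not force them to vanish in $P^0_{nd}$.
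\end{remark}

\end{document}
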